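# The noncommutative Haar system is a basis: a proof in the operator norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Potapov and Sukochev proved that a noncommutative Haar system is a Schauder basis in the preduals, the $L^p$-spaces and, in the semifinite case, the separable symmetric spaces of the hyperfinite factors of types $\mathrm{II}_1$, $\mathrm{II}_\infty$ and $\mathrm{III}_\lambda$, $0<\lambda\le1$. We give a short proof for the same systems. The Haar system is orthogonal, so it suffices to bound its partial sums on finite matrices in the operator norm, and there the triangle inequality is enough. For the standard system in type $\mathrm{III}_\lambda$, $0<\lambda<1$, the bound on the basis constant improves from $3+4/\lambda$ to $3+8/(1+\lambda)<11$.

## 1. Known results and what is new

The Haar system and the basis theorem are due to Potapov and Sukochev [PS]. Theirs is the only proof I know. It works in the predual and uses modular theory, Takesaki's theorem on conditional expectations, and Goldstein's martingale convergence theorem. Types $\mathrm{III}_1$ and $\mathrm{II}_\infty$ need a second, operator-valued version of the main estimate.

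Two related results use heavier tools and do not give this theorem.

* Junge, Nielsen, Ruan and Xu [JNRX] used local operator space theory to show that $L^p(M)$, $1\le p<\infty$, has a completely bounded basis whenever $M$ is injective with separable predual. This is an existence theorem and does not concern the Haar system.
* Caspers, Potapov and Sukochev [CPS] used noncommutative martingale inequalities to show that the Walsh system is a basis in type $\mathrm{III}_\lambda$, $0<\lambda\le 1$. They need $1<p<\infty$.

The new step here is to use orthogonality to move the whole problem to the operator norm. That norm does not depend on the state, and it is unchanged by $x\mapsto x\otimes1$. One matrix estimate then covers all the factors and all the spaces, both left and right. The proof needs no modular theory, conditional expectation theorem, martingale theorem or Schatten class estimate. For the preduals, the only theorems used are those of Hahn–Banach and Kaplansky. We also obtain a constant that stays bounded as $\lambda\to0$.

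The ingredients have classical models. Passing from $L^\infty$ to $L^1$ by self-adjointness is the Lebesgue function argument for orthogonal series [KS]. Cutting shell segments into rectangles goes back to [GG] and [KP]. The splitting of a Haar partial sum into four blocks comes from the definition of the system, and [PS] uses it too. No result of [PS] is assumed.

## 2. Statement

### The spaces

Let $\varphi$ be a faithful normal state on a von Neumann algebra $M$, and let $\|\cdot\|$ be the operator norm. Fix one of the two inner products
$$\langle x,y\rangle=\varphi(y^*x)\quad\text{(left)},\qquad \langle x,y\rangle=\varphi(xy^*)\quad\text{(right)}.$$
Everything below applies to either choice. Embed $M$ in $L^1=M_*$ by $x\mapsto\varphi(\,\cdot\,x)$ or $x\mapsto\varphi(x\,\cdot\,)$, respectively. The inner product extends to the duality $\langle\omega,y\rangle=\omega(y^*)$ between $L^1$ and $M$, so
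$$\|x\|_1=\sup\{|\langle x,y\rangle|:y\in M,\ \|y\|\le1\}.$$
As in [Ko] and [PS], $L^p$ is the complex interpolation space $[M,L^1]_{1/p}$.

We also allow $\varphi$ to be a faithful normal semifinite trace, with its usual $L^p$-spaces. For a trace, finite or not, $E(M)$ denotes the space of measurable operators whose singular value function lies in $E$. Here $E$ is any separable symmetric Banach function space on $(0,\varphi(1))$, for example $L^p$ with $p<\infty$.

Call a sequence in $M\cap L^1$ a **$C$-basis for $(M,\varphi)$** if the following hold.

* It is a Schauder basis with constant at most $C$ in $L^p$ for every $1\le p<\infty$, in particular in the predual.
* If $\varphi$ is a trace, the same holds in every $E(M)$.
* Every element of $M$ has a unique weak\*-convergent expansion in it.

### The systems

The *shell order* lists pairs of positive integers shell by shell. The $k$-th shell is
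$$(1,k),(2,k),\dots,(k,k),(k,k-1),\dots,(k,1).$$
Matrix units $(e_{ij})$ and product systems $u\otimes v=(u_i\otimes v_j)$ are always taken in this order.

Fix $0<\alpha\le\frac12$. Put $\lambda=\alpha/(1-\alpha)$, $A=\operatorname{diag}(\alpha,1-\alpha)$, and $\rho=\operatorname{Tr}(A\,\cdot\,)$ on $M_2$. Give $N_n=M_2^{\otimes n}=M_{2^n}$ the state $\rho^{\otimes n}$, and embed $N_n$ in $N_{n+1}$ by $x\mapsto x\otimes1$. Let $(R_\alpha,\rho_\alpha)$ be the infinite tensor product of copies of $(M_2,\rho)$. Its state is faithful and normal, and $\bigcup_nN_n$ is weak\*-dense in it.

Let $r_0,r_1,r_2,r_3$ be any orthonormal basis of $(M_2,\rho)$, and let $e^n$ be the list of matrix units of $N_n$. The *Haar system* $h^n$ of $N_n$ is defined by concatenating lists:
$$h^0=(1),\qquad h^{n+1}=\big(h^n\otimes r_0,\ \ e^n\otimes r_1,\ \ e^n\otimes r_2,\ \ e^n\otimes r_3\big).\tag{1}$$
If $r_0=1$, each list extends the previous one, and together they form the Haar system $h$ of $R_\alpha$.

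The *standard* left system of [PS] has
$$r_0=1,\qquad r_1=\begin{pmatrix}\lambda^{-1/2}&0\\0&-\lambda^{1/2}\end{pmatrix},\qquad r_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad r_3=r_2r_1.$$
The standard right system has $r_3^*$ in place of $r_3$.

With norms taken in $(M_2,\rho)$, put
$$\kappa_q=\|r_q\|\,\|r_q\|_1,\qquad C=\kappa_0+2(\kappa_1+\kappa_2+\kappa_3).$$

**Theorem.**

**(a)** The basis constants $c_n$ of $h^n$ in $L^1(N_n)$ satisfy
$$c_1\le\kappa_0+\kappa_1+\kappa_2+\kappa_3,\qquad c_{n+1}\le\max\{\kappa_0c_n,\ C\}.$$
The constant of $h^n$ in $L^p(N_n)$, $1\le p\le\infty$, is at most $c_n$.

In the remaining parts, assume $r_0=1$.

**(b)** The system $h$ is a $C$-basis for $(R_\alpha,\rho_\alpha)$. For the standard systems, $C=11-8\alpha$.

**(c)** Let $h'$ be a Haar system of $R_\beta$, with corresponding number $C'$. Then $h\otimes h'$ is a $3CC'$-basis for $(R_\alpha\bar\otimes R_\beta,\rho_\alpha\otimes\rho_\beta)$.

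**(d)** Let $\alpha=\frac12$, and let $e$ be the matrix units of $B(\ell^2)$. Let $\psi$ be either $\operatorname{Tr}$ or a faithful normal state with diagonal density. Then $h\otimes e$ is a $6C$-basis for $(R_{1/2}\bar\otimes B(\ell^2),\rho_{1/2}\otimes\psi)$.

Since $\kappa_q\le\|r_q\|^2$, part (a) contains the main estimate of [PS]. Parts (b)–(d) contain their basis theorems for the hyperfinite factors, by the usual identifications [AW, Co, Ha]:

* $R_{1/2}$ is of type $\mathrm{II}_1$, and $R_{1/2}\bar\otimes B(\ell^2)$ is of type $\mathrm{II}_\infty$;
* $R_\alpha$ is of type $\mathrm{III}_\lambda$ for $\alpha<\frac12$;
* $R_\alpha\bar\otimes R_\beta$ is of type $\mathrm{III}_1$ when $\log\frac{\alpha}{1-\alpha}$ and $\log\frac{\beta}{1-\beta}$ are rationally independent.

As in [PS], these identifications serve only to name the algebras.

### Background facts

To pass from the predual to the other spaces we use two general facts.

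**(F1)** An operator of norm at most $c$ on both $M$ and $L^1$ has norm at most $c$ on $L^p$. For $p<\infty$, the space $M\cap L^1$ is dense in $L^p$, and on it $\|x\|_p\le\|x\|^{1-1/p}\|x\|_1^{1/p}$. See [BL, Theorems 4.1.2 and 4.2.2].

**(F2)** Let $\varphi$ be a trace. An operator of norm at most $c$ on both $M$ and $L^1$ has norm at most $c$ on $E(M)$ [KPS, Ch. II, §4], [DDP1]. Every continuous functional on $E(M)$ has the form $x\mapsto\varphi(yx)$ with $y\in L^1+M$ [DDP2].

## 3. Proof

Each algebra $M$ in the Theorem has a natural weak\*-dense \*-subalgebra $\mathcal A\subset M\cap L^1$. It is $N_n$, or $\bigcup_n N_n$, or the algebraic tensor product of this union with another such union or with the finitely supported matrices on $\ell^2$. In every case $\mathcal A$ is an increasing union of full matrix algebras.

For an ordered linear basis $u=(u_1,u_2,\dots)$ of such a union, let $P^u_m$ be the projection that keeps the first $m$ terms of an expansion. Thus $P_m^u=0$ for $m\le0$, and $P_m^u=\mathrm{id}$ if $m$ is at least the length of $u$. Using **operator norms** throughout, put
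$$c(u)=\sup_m\|P^u_m\|,\qquad K(u)=\sup_m\|P^u_m\|_{cb},$$
where $\|T\|_{cb}=\sup_k\|\mathrm{id}_{M_k}\otimes T\|$. Clearly $c(u)\le K(u)$. We need $K$ only for parts (c) and (d).

### Step 1. For orthogonal systems, the operator norm suffices

**Lemma.** An orthogonal linear basis $u$ of $\mathcal A$ with $c=c(u)<\infty$ is a $c$-basis for $(M,\varphi)$. Its basis constant in $L^1$ equals $c$.

*Proof.* By orthogonality, $P_m=P_m^u$ is given by
$$P_mx=\sum_{j\le m}\frac{\langle x,u_j\rangle}{\langle u_j,u_j\rangle}\,u_j.$$
This formula defines $P_m$ on all of $L^1+M$. The coefficients are continuous on each of our spaces and weak\*-continuous on $M$, so expansions are unique. The formula also shows that
$$\langle P_mx,y\rangle=\langle x,P_my\rangle\qquad(x\in L^1,\ y\in M).\tag{2}$$

By Kaplansky's theorem, the unit ball of $\mathcal A$ is weak\*-dense in that of $M$. So $P_m$ has the same norm on $M$ as on $\mathcal A$, and by (2) it has that norm on $L^1$ too. By (F1) and (F2), its norm on $L^p$ and on $E(M)$ is at most $c$.

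For $a\in\mathcal A$ we have $P_ma=a$ for large $m$. Hence $P_mx\to x$ for all $x$ in any of these spaces in which $\mathcal A$ is dense.

*Suppose $\varphi$ is a state.* If $y\in M$ and $\langle a,y\rangle=0$ for all $a\in\mathcal A$, then $\langle y,y\rangle=0$ by weak\*-density, so $y=0$. By Hahn–Banach, $\mathcal A$ is dense in $L^1$. For $x\in M$ and $p<\infty$ it follows that
$$\|x-P_mx\|_p\le\big((1+c)\|x\|\big)^{1-1/p}\,\|x-P_mx\|_1^{1/p}\longrightarrow0.$$
So $\mathcal A$ is dense in $L^p$ as well.

*Suppose $\varphi$ is a trace.* Let $y\in L^1+M$ satisfy $\varphi(ya)=0$ for all $a\in\mathcal A$. Take projections $b_k\in\mathcal A$ increasing to $1$. Each $yb_k$ lies in $L^1$ and annihilates $\mathcal A$, so it is zero. Hence $y=0$. By Hahn–Banach and (F2), $\mathcal A$ is dense in every $E(M)$, including $L^p$ for $p<\infty$.

Finally, (2) and convergence in $L^1$ give $P_my\to y$ weak\* for every $y\in M$. ∎

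All the systems in the Theorem are orthogonal linear bases. Indeed, matrix units are orthogonal for any diagonal density, and
$$\langle x\otimes y,x'\otimes y'\rangle=\langle x,x'\rangle\langle y,y'\rangle.$$
So, by induction in (1), $h^n$ consists of $4^n=\dim N_n$ nonzero orthogonal elements. The same identity shows that products of orthogonal bases are orthogonal.

It remains only to bound $c(u)$, which is a question about finite matrices.

### Step 2. Shells

A nonempty initial segment of the shell order is a square with part of a column added or part of a row removed:
$$[1,k]^2\cup\big([1,j]\times\{k+1\}\big)\qquad\text{or}\qquad[1,k]^2\setminus\big(\{k\}\times[1,j]\big),$$
with $0\le j\le k$. Put $\pi_k=e_{11}+\dots+e_{kk}$. The partial sum projections of the matrix units are therefore
$$x\mapsto\pi_kx\pi_k+\pi_jx\,e_{k+1,k+1}\qquad\text{or}\qquad x\mapsto\pi_kx\pi_k-e_{kk}\,x\pi_j.$$
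Multiplying by a projection does not increase the operator norm, also after tensoring with a matrix algebra. Hence
$$K(e^n)\le2,\qquad K(e)\le2.\tag{3}$$

In the same way, the partial sum projections of a product system $u\otimes v$ are
$$P^u_k\otimes P^v_k+P^u_j\otimes(P^v_{k+1}-P^v_k)\qquad\text{or}\qquad P^u_k\otimes P^v_k-(P^u_k-P^u_{k-1})\otimes P^v_j.$$
Since $S\otimes T=(S\otimes\mathrm{id})(\mathrm{id}\otimes T)$ has norm at most $\|S\|_{cb}\|T\|_{cb}$, we get
$$c(u\otimes v)\le3K(u)K(v).\tag{4}$$

### Step 3. The Haar system

Define $f_q(y)=\langle y,r_q\rangle$ and $Q_qy=f_q(y)r_q$ for $y\in M_2$. Then $Q_qr_s=\delta_{qs}r_q$, and evaluation on the four lists in (1) gives
$$P^{h^{n+1}}_m=P^{h^n}_m\otimes Q_0+\sum_{q=1}^3P^{e^n}_{m-q4^n}\otimes Q_q.\tag{5}$$

The functional $f_q$ has norm $\|r_q\|_1$. By the singular value decomposition, $f_q(y)=\sum_is_i\,\eta_i^*y\,\xi_i$ with unit vectors $\xi_i,\eta_i$ and numbers $s_i\ge0$ of sum $\|r_q\|_1$. Thus $\|\mathrm{id}\otimes f_q\|\le\|r_q\|_1$. For any linear map $T$ on a matrix algebra we have
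$$(T\otimes Q_q)z=T\big((\mathrm{id}\otimes f_q)z\big)\otimes r_q,$$
and so $\|T\otimes Q_q\|\le\kappa_q\|T\|$. Applying this to $\mathrm{id}_{M_k}\otimes T$ gives the same inequality for $\|\cdot\|_{cb}$.

If $m\le4^n$, only the first term of (5) is present. If $m>4^n$, that term is $\mathrm{id}\otimes Q_0$. By (3) and the triangle inequality,
$$c(h^{n+1})\le\max\{\kappa_0\,c(h^n),\,C\},\qquad K(h^{n+1})\le\max\{\kappa_0K(h^n),\,C\}.\tag{6}$$

### Conclusion

**(a)** The Lemma gives $c_n=c(h^n)$ and the assertion about $L^p$. The recursion is (6). The partial sum projections of $h^1$ are $Q_0+\dots+Q_q$, so $c_1\le\sum_q\kappa_q$.

**(b)** If $r_0=1$, then $\kappa_0=1$. Since $K(h^0)=1$, (6) gives $K(h)=\sup_nK(h^n)\le C$, and the Lemma applies.

For the standard left system, $\|r\|_1$ is the trace norm of $rA$. Thus
$$\|r_1\|=\sqrt{(1-\alpha)/\alpha},\qquad\|r_1\|_1=2\sqrt{\alpha(1-\alpha)}.$$
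Left multiplication by the unitary $r_2$ preserves both norms. So $\kappa_0=\kappa_2=1$ and $\kappa_1=\kappa_3=2(1-\alpha)$, which gives $C=11-8\alpha$. Taking adjoints gives the same numbers for the right system.

**(c) and (d)** By (3) and (4), $c(h\otimes h')\le3CC'$ and $c(h\otimes e)\le6C$. Apply the Lemma. ∎

## 4. Remarks

**What has been removed.** The table lists the steps of [PS] and what takes their place.

| In [PS] | Here |
|---|---|
| Modular groups and Takesaki's theorem, to embed $L^1(N_n)$ as a $1$-complemented subspace | $x\mapsto x\otimes1$ preserves the operator norm |
| Identification of $L^p(N_n)$ with a weighted Schatten class, followed by the Kwapień–Pełczyński theorem | Multiplication by projections is contractive, which gives (3) |
| Goldstein's martingale convergence theorem | The Hahn–Banach argument in the Lemma |
| Schauder decompositions of tensor products, and a repetition of the main estimate that is left to the reader | Inequality (4) |
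| Re-inspection of the proof for $L^p$ and for the right spaces | The Lemma covers them, and the symmetric spaces, at once |

**Varying the state.** For the standard system, the estimate of [PS] gives $1+2\sum_{q=1}^3\|r_q\|^2=3+4/\lambda$, which is unbounded as $\lambda\to0$. Our bound $11-8\alpha=3+8/(1+\lambda)$ is never larger, and it is always below $11$.

Each use of (5) involves only the last tensor factor. So we may take a different $\alpha_n\in(0,\frac12]$, with its standard matrices $r_q$, at each step of (1). The same proof then gives an explicit $11$-basis for every infinite tensor product of $2\times2$ matrix algebras with faithful states. In particular, alternating two suitable values of $\alpha$ gives a Haar basis in type $\mathrm{III}_1$ without using (4).
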